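\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
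\newtheorem{lemma}[defi]{Lemma}
\newtheorem{remark}[defi]{Remark}

\begin{document}

\title{Linear and nonlinear Darcy laws for non-Newtonian flows in perforated domains: the full range of hole sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary and evolutionary incompressible flows of Carreau--Yasuda type, with flow index $r>1$, in three dimensional domains with holes of size $\e^\alpha$ and mutual distance $\e$. H\"ofer, Lu and Oschmann derived Darcy's law for $1<\alpha<\frac32$ when the inertial term has size $\e^\lambda$ with $\lambda>\alpha$. We prove strong convergence to a Darcy law in the whole range of hole sizes in which the holes slow the fluid down, and for all $\lambda>\max\{0,3-2\alpha\}$. The law is nonlinear at $\alpha=\frac32$. For $\alpha>\frac32$ it is linear if $r\le2$, of power type if $2<r<3$, and quadratic and independent of the shape of the holes if $r\ge3$. Where the law is linear, we show that the condition on $\lambda$ is necessary and give convergence rates. For the stationary Carreau--Yasuda model in the previously known range, we determine the exact order of the error.
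\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with incompressible generalized Newtonian fluids in a three dimensional domain from which many small holes have been removed. The steady problem is the Navier--Stokes system (NSE)
\begin{equation}\label{NS0}
\begin{cases}
-\dive S(Du_\e)+\varrho_\e\dive(u_\e\otimes u_\e)+\nabla p_\e=f&\text{in }\Omega_\e,\\
\dive u_\e=0&\text{in }\Omega_\e,\\
u_\e=0&\text{on }\partial\Omega_\e.
\end{cases}
\end{equation}
Here $Du$ is the symmetric part of $\nabla u$, $f\in L^2(\Omega;\R^3)$, and $\varrho_\e>0$ measures inertia. The stress is $S(A)=\eta(|A|)A$, with a continuous viscosity $\eta$ and $\eta_0=\eta(0)>0$. Given $r>1$, we put
\[
q=\max\{2,r\},\qquad \Phi(s)=s^2+s^q,
\]
and we assume throughout that, for symmetric matrices $A,B$,
\begin{equation}\label{struct}
\begin{gathered}
(S(A)-S(B)):(A-B)\ge c\,\Phi(|A-B|),\\
|\eta(s)-\eta_0|\le Cs\quad(s\le1),\qquad \eta(s)\le Cs^{q-2}\quad(s\ge1).
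\end{gathered}
\end{equation}
These are the hypotheses of \cite{HLO}. The model case is the Carreau--Yasuda law
\begin{equation}\label{CY}
\eta(s)=(\eta_0-\eta_\infty)(1+\kappa_0s^b)^{\frac{r-2}b}+\eta_\infty,\qquad \eta_0>\eta_\infty>0,\quad \kappa_0>0,\quad b\ge1 .
\end{equation}
Some of the limit laws involve the constant
\begin{equation}\label{etastar}
\eta_*=\lim_{s\to\infty}s^{2-q}\eta(s).
\end{equation}
This limit exists for \eqref{CY}, and it equals $\eta_\infty$ if $r<2$. We assume its existence only where we say so.

The set $\Omega$ is a bounded Lipschitz domain in $\R^3$ or the torus $\mathbb T^3$; in the second case $1/\e$ is an integer. The model hole $\cT\subset B_{1/8}$ is a domain of class $C^{2,\nu}$ which contains the origin and has connected complement. For $\alpha>1$ and $k\in\Z^3$ we set $a=\e^\alpha$, $x_k=\e k$, $Q_k=x_k+(-\frac\e2,\frac\e2)^3$, and
\[
\Omega_\e=\Omega\setminus\bigcup_{k\in K_\e}(x_k+a\overline{\cT}),\qquad K_\e=\{k:\overline{Q_k}\subset\Omega\}.
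\]

\subsection{Previous results}

For Stokes flow, Darcy's law goes back to Tartar \cite{Tar80} for $\alpha=1$ and to Allaire \cite{All1,All2} for $1<\alpha<3$. Allaire also found Brinkman's law for $\alpha=3$ and the unperturbed system for $\alpha>3$. Sharp rates for $\alpha=1$ are in \cite{She22,BAO24}. For $1<\alpha<3$, Jing, Lu and Prange \cite{JLP25} proved the rate $\e^{(\alpha-1)/2}+\e^{(3-\alpha)/4}$ in bounded domains.

H\"ofer \cite{Hof23} studied the effect of inertia for Newtonian evolutionary flows in $\R^3$. In the notation of \eqref{NS} below, he obtained Darcy's law for $\lambda>\max\{0,3-2\alpha\}$, and the Euler--Brinkman system for $\lambda=0$ and $\frac32<\alpha<3$. He left open what happens when the Reynolds number at the holes does not tend to zero. For $\alpha=1$, a nonlinear filtration law caused by inertia was derived in \cite{MM00}.

Non-Newtonian flows with $\alpha=1$ were treated by Bourgeat and Mikeli\'c \cite{BM96}, and more recently in \cite{LQ24,DTW26}. For stationary power-law fluids, Fratrovi\'c and Maru\v si\'c-Paloka studied the low volume fraction limit of the permeability function \cite{FM11}, and derived a nonlinear Brinkman law at the critical size by $\Gamma$-convergence \cite{FM16}.

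The work closest to ours is that of H\"ofer, Lu and Oschmann \cite{HLO}. Under \eqref{struct}, and for $1<\alpha<\frac32$ and $\lambda>\alpha$, they proved weak convergence to the linear Darcy law. For regular limits they obtained the $L^2$ rate $\e^{(\alpha-1)/2}+\e^{3-2\alpha}$, with an additional $\e^{(3-\alpha)/4}$ in bounded domains. They allow $\frac32\le\alpha<3$ only for constant viscosity. At the other end, Lu, Qian and Zhang \cite{LQZ26} showed that the holes leave no trace if $\alpha>3$ and $\frac{6(\alpha-1)}{4\alpha-5}<r<3-\frac3\alpha$. To our knowledge, the Darcy regime of \eqref{NS0} with nonconstant viscosity has remained open for all $\alpha\ge\frac32$.

\subsection{Rescaling of the system and summary of the main results}

Let $\alpha_*=3/(3-q)$ if $q<3$, and $\alpha_*=\infty$ otherwise. For $1<\alpha<\alpha_*$ the velocity has the size $V=V_\e$ given in Table~\ref{tab}. We replace $u_\e$ by $Vu_\e$ and write $\varrho_\e V^2=\e^\lambda$. The momentum equation becomes
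\begin{equation}\label{NS}
-\dive S(VDu_\e)+\e^\lambda\dive(u_\e\otimes u_\e)+\nabla p_\e=f\qquad\text{in }\Omega_\e .
\end{equation}
For $V=\e^{3-\alpha}$ this is the system of \cite{HLO}. The limit problem is the Darcy law
\begin{equation}\label{Darcy}
\begin{cases}
\nabla\cJ(u)=f-\nabla p&\text{in }\Omega,\\
\dive u=0&\text{in }\Omega,\\
u\cdot n=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where the convex potential $\cJ$ is also listed in the table.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|l|l|l}
&range&$V$&$\cJ(\xi)$\\ \hline
I&$1<\alpha<\frac32$, \ $r>1$&$\e^{3-\alpha}$&$\frac{\eta_0}4M_0\xi\cdot\xi$\\
II&$\alpha=\frac32$, \ $r>1$&$\e^{3/2}$&$J_1(\xi)$\\
III&$\frac32<\alpha<3$, \ $r\le2$&$\e^{3-\alpha}$&$\frac{\eta_*}4M_0\xi\cdot\xi$\\
IV&$\frac32<\alpha<\frac3{3-r}$, \ $2<r<3$&$\e^{\frac{3-(3-r)\alpha}{r-1}}$&$\frac{\eta_*}r\Capa_r(\xi)$\\
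V&$\alpha>\frac32$, \ $r=3$&$(\alpha-\frac32)\e^{3/2}|\log\e|$&$\frac{\eta_*}3\kappa|\xi|^3$\\
VI&$\alpha>\frac32$, \ $r>3$&$\e^{3/2}$&$\frac13\kappa_\eta|\xi|^3$
\end{tabular}
\caption{The six regimes. $M_0$, $J_1$, $\Capa_r$, $\kappa$ and $\kappa_\eta$ are defined in Section~\ref{sec:local}.}\label{tab}
\end{table}

The range $\alpha<\alpha_*$ is exactly the one in which $V\to0$. For $\alpha\ge\alpha_*$ the same formulas give $V\ge1$. In a bounded domain the energy identity then bounds $u_\e$ in $W^{1,2}_0(\Omega)$. Limits thus keep the no-slip condition, which solutions of \eqref{Darcy} do not satisfy in general. Our results are the following.
\begin{itemize}
\item For $r>1$, $1<\alpha<\alpha_*$ and $\lambda>\max\{0,3-2\alpha\}$, the velocity converges strongly in $L^2$ to the solution of \eqref{Darcy} (Theorems~\ref{thm:qual} and~\ref{thm:evol}). The limit need not be regular.
\item In the linear regimes we give rates for all these $\lambda$ (Theorems~\ref{thm:rate} and~\ref{thm:evol}). The term $\e^{(\alpha-1)/2}$ of \cite{HLO,Hof23,JLP25} is improved to $\e^{\alpha-1}$, which is new to our knowledge even for Stokes flow.
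\item For the stationary problem with the law \eqref{CY}, the rate is attained in the whole range $1<\alpha<\frac32$, $\lambda>\alpha$ of \cite{HLO} (Theorem~\ref{thm:opt}).
\item For the stationary problem in the linear regimes, the condition on $\lambda$ is necessary (Theorem~\ref{thm:nec}). In particular, if $1<\alpha<\frac32$ and $f$ is not a gradient, Darcy's law holds if and only if $\lambda>3-2\alpha$.
\end{itemize}
In the nonlinear regimes we prove neither rates nor the necessity of the condition on $\lambda$. We do not identify the limit for $\lambda=\max\{0,3-2\alpha\}$, and we do not study the convergence of the pressure.

\subsection{Elements of the proof and structure of the paper}

Next to a hole, the argument of $S$ is small only if $\alpha<\frac32$. Beyond this value the stress cannot be linearized at $0$, and we replace the Stokes correctors by a variational argument. Each hole carries a force of order $\e^3$, so the stress at distance $s$ from it is of order $\e^3/s^2$. This suggests that the hole and the nonlinear effects are both confined to the length
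\[
\ell=\max\{a,\e^{3/2}\}.
\]
We truncate at a large multiple of $\ell$, on an annulus that carries little energy. This is a solenoidal version of the joining lemma of Ansini and Braides \cite{AB02}. It gives matching energy bounds in all six regimes at once, and it confines the inertial error to small balls. The logarithm in regime V has a counterpart for unconstrained functionals in \cite{Sig09}.

For the rates we use the relative energy method as in \cite{HLO}, with a truncation radius adapted to inertia and a Hardy inequality as in \cite{Hof23}. The gain from $\e^{(\alpha-1)/2}$ to $\e^{\alpha-1}$ comes from a second, periodic corrector. It accounts for the interaction of the holes, whose size for periodic arrays of spheres is known from Hasimoto's computation \cite{Has59}. For the necessity result, we show that Darcy's law would force the flow near the holes to be the Stokes flow, which is incompatible with the convective term.

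Section~\ref{sec:tools} collects the tools. Sections~\ref{sec:stat} and~\ref{sec:evol} treat the stationary and the evolutionary system. The two propositions on local problems are proved in the appendices.

\section{Toolbox}\label{sec:tools}

\subsection{Notations and weak solutions}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\langle v\rangle_U$ for the mean of $v$ over $U$, $\cR_s=B_{2s}\setminus\overline{B_s}$, and $\Omega^t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Constants $c,C>0$ do not depend on $\e$, which is always small. Velocities are extended by zero. We use three spaces of solenoidal fields:
\begin{gather*}
X_\e=\{v\in W_0^{1,q}(\Omega_\e;\R^3):\dive v=0\},\qquad \cV=\{\phi\in C_c^\infty(\Omega;\R^3):\dive\phi=0\},\\
H=\{v\in L^2(\Omega;\R^3):\dive v=0,\ v\cdot n=0\text{ on }\partial\Omega\}.
\end{gather*}
On the torus, conditions at $\partial\Omega$ are void.

\begin{defi}
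A weak solution of \eqref{NS} is a field $u_\e\in X_\e$ such that
\begin{equation}\label{weak}
\int_\Omega S(VDu_\e):Dw-\e^\lambda\int_\Omega u_\e\otimes u_\e:\nabla w=\int_\Omega f\cdot w\qquad\text{for all }w\in X_\e .
\end{equation}
\end{defi}
Weak solutions exist by the theory of monotone operators. The choice $w=u_\e$ gives
\begin{equation}\label{energy}
\int_\Omega S(VDu_\e):Du_\e=\int_\Omega f\cdot u_\e .
\end{equation}

The stress is the gradient of $\Psi(A)=\int_0^{|A|}\eta(s)s\,ds$. By \eqref{struct} and Young's inequality, $\Psi$ is convex and, for every $\tau>0$,
\begin{equation}\label{Psi}
\begin{gathered}
c\,\Phi(|A|)\le\Psi(A)\le C\Phi(|A|),\qquad \Psi(A+B)\le(1+\tau)\Psi(A)+C_\tau\Phi(|B|),\\
\Psi(A)+\Psi(B)-2\Psi\big(\tfrac{A+B}2\big)\ge c\,\Phi(|A-B|).
\end{gathered}
\end{equation}
Korn's inequality in $L^2$ and $L^q$ gives $\int\Phi(|\nabla v|)\le C\int\Psi(Dv)$ if $v$ is periodic or constant outside a compact set. Hence
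\[
E_\e(v):=\frac1V\int_\Omega\Psi(VDv)\ge cV\|\nabla v\|^2\qquad\text{for }v\in X_\e.
\]
From Table~\ref{tab} we read off that, in all regimes,
\begin{equation}\label{scales}
V\to0,\qquad \ell/\e\to0,\qquad \e^3/V\le\ell,\qquad \ell^2\e^{-3}=\max\{1,\e^{2\alpha-3}\}.
\end{equation}

\subsection{Solenoidal cut-offs and useful lemmas}

Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ near $\overline{B_1}$. If $\phi$ is smooth and solenoidal in $B_{2s}$, then $P\phi(x)=\int_0^1t\,\phi(tx)\times x\,dt$ is a vector potential of $\phi$. The field
\[
\cC_s\phi=\curl\big(\chi(\cdot/s)P\phi\big)=\chi(\cdot/s)\phi+\nabla[\chi(\cdot/s)]\times P\phi
\]
is solenoidal, equals $\phi$ in $B_s$, is supported in $B_{2s}$ and has mean zero. Moreover,
\begin{equation}\label{cut}
s^j\|\nabla^j\cC_s\phi\|_{L^\infty}\le C\sum_{i\le j}s^i\|\nabla^i\phi\|_{L^\infty(B_{2s})}.
\end{equation}
We write $\cC_s^k$ for the same operator centered at $x_k$.

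\begin{lemma}\label{lem:glue}
Let $v\in W^{1,q}(\cR_s)$ be solenoidal with zero flux through $\partial B_s$, and let $\zeta\in\R^3$. There is a solenoidal $\hat v\in W^{1,q}(\cR_s)$ which equals $v$ on a prescribed one of the two boundary spheres and $\zeta$ on the other, with
\[
\int_{\cR_s}\Phi(|\nabla\hat v|)\le C\int_{\cR_s}\Phi(|\nabla v|)+Cs^3\Phi\big(s^{-1}|\langle v\rangle_{\cR_s}-\zeta|\big).
\]
\end{lemma}
\begin{proof}
Let $\tilde\chi$ be $\chi(\cdot/s)$ or $1-\chi(\cdot/s)$. By the flux condition, $\nabla\tilde\chi\cdot(v-\zeta)$ has mean zero. Put $\hat v=\zeta+\tilde\chi(v-\zeta)-\mathcal B[\nabla\tilde\chi\cdot(v-\zeta)]$, where $\mathcal B$ is the Bogovski\u\i\ operator of $\cR_s$ \cite[Section III.3]{Gal11}. Its gradient bounds in $L^2$ and $L^q$ do not depend on $s$, so Poincar\'e's inequality gives the claim.
\end{proof}

\begin{lemma}\label{lem:approx}
For small $\varpi>0$ there are linear maps $\cS_\varpi:H\to\cV$ such that $\cS_\varpi v=0$ in $\Omega^{c\varpi}$, $\cS_\varpi v\to v$ in $L^2$ as $\varpi\to0$, and the following holds.
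\begin{itemize}
\item[(a)] Let $\cJ\ge0$ be convex, with $\cJ(0)=0$ and $\cJ(\xi')\le C\cJ(\xi)$ whenever $|\xi'|\le2|\xi|$. Then $\limsup_{\varpi\to0}\int_\Omega\cJ(\cS_\varpi v)\le\int_\Omega\cJ(v)$.
\item[(b)] If $v\in H\cap W^{1,\infty}(\Omega)$, then $\phi=\cS_\varpi v$ satisfies
\[
|\phi|\le C,\qquad \varpi^{-1}|\phi-v|+|\nabla\phi|+\varpi|\nabla^2\phi|\le C\big(1+\varpi^{-1}\mathbf 1_{\Omega^{C\varpi}}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
On the torus we mollify at scale $\varpi$. In a Lipschitz domain, take $Z\in C_c^\infty(\R^3;\R^3)$ pointing inwards and uniformly transversal to $\partial\Omega$. The diffeomorphism $\Theta=\mathrm{id}+\varpi Z$ maps $\Omega$ into $\Omega\setminus\Omega^{3c\varpi}$. The Piola transform $v^\varpi$, defined by $v^\varpi\circ\Theta=(\det\nabla\Theta)^{-1}(\nabla\Theta)v$, is solenoidal in $\R^3$ and tends to $v$ in $L^2$. Let $\cS_\varpi v$ be its mollification at scale $c\varpi$.

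If $\cJ(v)$ is integrable, the functions $\cJ(v^\varpi)\le C\cJ(v\circ\Theta^{-1})$ are equi-integrable. Thus $\int\cJ(v^\varpi)\to\int\cJ(v)$, and (a) follows from Jensen's inequality. In (b), $v^\varpi$ is bounded, and $|v^\varpi-v|\le C\varpi$ and $|\nabla v^\varpi|\le C$ hold outside $\Omega^{C\varpi}$. This gives the claim.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $\varphi_j,\varphi:\R^n\to[0,\infty)$ be convex, with $\varphi_j\to\varphi$ pointwise. If $v_j\weak v$ in $L^2(U)$ for a bounded set $U$, then $\int_U\varphi(v)\le\liminf\int_U\varphi_j(v_j)$.
\end{lemma}
\begin{proof}
On $U'=\{|v|\le M\}$ approximate $v$ uniformly by a simple function $\psi$. We have $\varphi_j(v_j)\ge\varphi_j(\psi)+g_j\cdot(v_j-\psi)$ with simple functions $g_j\in\partial\varphi_j(\psi)$, which are bounded in terms of $M$. Integrate over $U'$, and let $j\to\infty$, $\psi\to v$ and $M\to\infty$ in this order.
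\end{proof}

\subsection{Local problem}\label{sec:local}

Let $\cA_a(\xi)$ be the set of solenoidal $v\in W^{1,q}_{\rm loc}(\R^3;\R^3)$ which vanish on $a\cT$ and equal $\xi$ outside a compact set. We define
\[
J_a(\xi)=\inf_{v\in\cA_a(\xi)}\int_{\R^3}\Psi(Dv)=a^3J_1(\xi/a),\qquad \cJ_\e(\xi)=\frac{J_a(V\xi)}{\e^3V}.
\]
The remaining entries of Table~\ref{tab} are defined as follows, with $e$ any unit vector.
\begin{itemize}
\item For $2\le m<3$, $\Capa_m(\xi)$ is the infimum of $\int|Dv|^m$ over smooth $v\in\cA_1(\xi)$.
\item Let $(W^i,\Pi^i)$ solve the Stokes system outside $\cT$, with $W^i=0$ on $\cT$ and $W^i\to e_i$ at infinity. Let $W$ be the matrix with columns $W^i$. Then $(M_0)_{ij}=\int\nabla W^i:\nabla W^j$ is positive definite, and $\Capa_2(\xi)=\frac12M_0\xi\cdot\xi$.
\item $\kappa$ is the infimum of $\int_{\partial B_1}|Dh|^3$ over the fields $h(y)=e\log|y|+\psi(y/|y|)$, with $\psi\in W^{1,3}(\partial B_1)$, which are solenoidal in $\R^3\setminus\{0\}$. One such field is given by $\psi(y)=-\frac12(e\cdot y)y$.
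\item For $r>3$, let $J_0$ be defined like $J_a$, with the condition on the hole replaced by $v(0)=0$. Then $\kappa_\eta=3J_0(e)$.
\end{itemize}

\begin{proposition}\label{prop:J}
The functions $\cJ_\e$ are convex, and
\begin{equation}\label{Jprop}
\begin{gathered}
c\min\{|\xi|^2,|\xi|^q\}\le\cJ_\e(\xi)\le C\Phi(|\xi|),\qquad \cJ_\e(\xi')\le C\cJ_\e(\xi)\quad\text{if }|\xi'|\le2|\xi|,\\
\cJ_\e(\xi)+\cJ_\e(\xi')-2\cJ_\e\big(\tfrac{\xi+\xi'}2\big)\ge c\,\cJ_\e(\xi-\xi').
\end{gathered}
\end{equation}
In regimes III--V, assume in addition that the limit \eqref{etastar} exists. Then $\cJ_\e$ converges locally uniformly to the function $\cJ$ of Table~\ref{tab}, and $\cJ\in C^1(\R^3)$.
\end{proposition}
The proof is in Appendix~\ref{app:J}. The next three lemmas show that $\int_\Omega\cJ_\e$ is the effective form of the energy $E_\e$.

\begin{lemma}\label{lem:trunc}
Let $N\in\mathbb N$, $s\ge a$, and let $U\supset B_{2^Ns}$ be a ball or a cube. Let $v\in W^{1,q}(U)$ be solenoidal and vanish on $a\cT$. Then there are $\zeta\in\R^3$ and $\hat v\in\cA_a(\zeta)$, with $\hat v=\zeta$ outside $B_{2^Ns}$, such that
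\[
\int_{\R^3}\Psi(D\hat v)\le\int_U\Psi(Dv)+\frac CN\int_U\Phi(|\nabla v|),\qquad |\zeta-\langle v\rangle_U|^2\le\frac Cs\int_U|\nabla v|^2 .
\]
\end{lemma}
\begin{proof}
Let $\cR$ be the first of the annuli $\cR_{2^js}$, $0\le j<N$, on which the integral of $\Phi(|\nabla v|)$ is at most $\frac1N\int_U\Phi(|\nabla v|)$. Put $\zeta=\langle v\rangle_\cR$. Keep $v$ in the ball enclosed by $\cR$, and join it to $\zeta$ across $\cR$ by Lemma~\ref{lem:glue}. This proves the first estimate. The second follows from
\[
|\zeta-\langle v\rangle_U|\le|\cR|^{-1/6}\|v-\langle v\rangle_U\|_{L^6(U)}\le Cs^{-1/2}\|\nabla v\|_{L^2(U)}.\qedhere
\]
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $N\in\mathbb N$ and $\e\le\e_0(N)$. For every $v\in X_\e$ there is $\zeta\in L^2(\Omega;\R^3)$ with
\[
\int_\Omega\cJ_\e(\zeta)\le\Big(1+\frac CN\Big)E_\e(v),\qquad \|v-\zeta\|^2\le\frac CNE_\e(v).
\]
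In particular,
\begin{equation}\label{Poinc}
\|v\|^2\le C(1+E_\e(v)).
\end{equation}
\end{lemma}
\begin{proof}
Let $\e$ be so small that $2^NN\ell\le\e/2$. Apply Lemma~\ref{lem:trunc} to $Vv$ in each cell $Q_k$, $k\in K_\e$, with $s=N\ell$, and call the resulting vector $V\zeta_k$. Put $\zeta=\zeta_k$ in these cells and $\zeta=0$ elsewhere. Since $\e^3\cJ_\e(\zeta_k)=V^{-1}J_a(V\zeta_k)$, summation and Korn's inequality give the first estimate. By Poincar\'e's inequality and \eqref{scales},
\[
\int_{Q_k}|v-\zeta_k|^2\le C\Big(\e^2+\frac{\e^3}{N\ell}\Big)\int_{Q_k}|\nabla v|^2\le\frac{CV}N\int_{Q_k}|\nabla v|^2 .
\]
The rest of $\Omega$ lies in $\Omega^{2\e}$, where $\int_{\Omega^{2\e}}|v|^2\le C\e^2\|\nabla v\|^2\le CVN^{-1}\|\nabla v\|^2$. This gives the second estimate. For \eqref{Poinc}, take $N=1$ and use $|\xi|^2\le1+C\cJ_\e(\xi)$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
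Assume that $\cJ_\e\to\cJ$ locally uniformly. Let $\phi\in\cV$ and $\tau>0$. There are $w_\e\in X_\e$ with $w_\e\to\phi$ in $L^2(\Omega)$ and $\limsup E_\e(w_\e)\le\int_\Omega\cJ(\phi)+\tau$, such that for all $v\in X_\e$
\begin{equation}\label{inert}
\Big|\int_\Omega v\otimes v:\nabla w_\e\Big|\le C_{\phi,\tau}\,\ell^2\e^{-3}\big(\|v\|^2+V\|\nabla v\|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $E^{\rm loc}(v)=\e^{-3}V^{-1}\int_{\R^3}\Psi(VDv)$, and fix $\tau'\in(0,1)$.

\emph{Step 1: almost optimal profiles.} Let $|\xi|\le1+\|\phi\|_{L^\infty}$ and $N\in\mathbb N$. Choose $v\in\cA_a(\xi)$ with $E^{\rm loc}(v)\le\cJ_\e(\xi)+\frac1N$. Then $\int\Phi(V|\nabla v|)\le C\e^3V$, so that $\int|\nabla v|^2\le C\ell$ by \eqref{scales}. Apply Lemma~\ref{lem:trunc} to $Vv$, with $s=N\ell$ and a very large ball $U$. With $R=2^NN$, we obtain $v'_\xi\in\cA_a(\xi')$, equal to $\xi'$ outside $B_{R\ell}$, such that
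\[
E^{\rm loc}(v'_\xi)\le\cJ_\e(\xi)+C/N,\qquad |\xi'-\xi|\le CN^{-1/2}.
\]
For large $N$ the vectors $e_1',e_2',e_3'$ are close to the standard basis. Hence $\xi-\xi'=\sum c_ie_i'$ with $|c_i|\le CN^{-1/2}$. The field $v_\xi=v'_\xi+\sum c_iv'_{e_i}$ lies in $\cA_a(\xi)$ and equals $\xi$ outside $B_{R\ell}$. By \eqref{Psi}, we can fix $N$ independently of $\e$ and $\xi$ so that
\[
E^{\rm loc}(v_\xi)\le\cJ_\e(\xi)+\tau',\qquad \int|\nabla v_\xi|^2\le C\ell .
\]
For $\xi=0$ we take $v_0=0$.

\emph{Step 2: the test function.} With $\xi_k=\phi(x_k)$, let
\[
\phi_\e=\phi-\sum_k\cC^k_a(\phi-\xi_k),\qquad w_\e=\phi_\e+\sum_k\big(v_{\xi_k}(\cdot-x_k)-\xi_k\big).
\]
Since $\phi_\e=\xi_k$ in $B_a(x_k)$, we have $w_\e\in X_\e$. By \eqref{cut}, $|\nabla\phi_\e|\le C$ and $|\phi_\e-\phi|\le Ca$. Poincar\'e's inequality in $B_{R\ell}$ gives $\|w_\e-\phi_\e\|^2\le C\e^{-3}R^2\ell^3\to0$. By \eqref{Psi},
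\[
E_\e(w_\e)\le(1+\tau')\sum_k\e^3\big(\cJ_\e(\xi_k)+\tau'\big)+C_{\tau'}V^{-1}\Phi(CV).
\]
The last term tends to zero. For small $\tau'$ this gives the energy bound.

\emph{Step 3: the convective term.} We split $v$ in $Q_k$ into its mean and the remainder, and use Sobolev's inequality for the latter:
\[
\|v\|^2_{L^4(B_{R\ell}(x_k))}\le C_R\Big(\ell^{1/2}\int_{Q_k}|\nabla v|^2+\ell^{3/2}\e^{-3}\int_{Q_k}|v|^2\Big).
\]
Multiply by $\|\nabla v_{\xi_k}\|_{L^2}\le C\ell^{1/2}$, sum over $k$, and use $\ell\le\ell^2\e^{-3}V$. The contribution of $\phi_\e$ is at most $C\|v\|^2$, and $\ell^2\e^{-3}\ge1$. This proves \eqref{inert}.
\end{proof}

\subsection{Correctors in the linear regimes}

Here $1<\alpha<3$ and $V=\e^{3-\alpha}$. We set
\[
\delta=\e^{\alpha-1},\qquad \sigma=\e^{\frac{3-\alpha}2},\qquad \beta=\e^{3-2\alpha},\qquad \|z\|_\e=\sigma\|\nabla z\|,\qquad d(x)=a+\dist(x,\e\Z^3).
\]
Thus $V=\sigma^2=\e^2/\delta=\beta a$, $\sigma\delta^{3/2}=a$ and $\beta a^2=\e^3$. We use the Poincar\'e inequality $\|z\|\le C\|z\|_\e$ for $z\in X_\e$ \cite[Lemma 3.4.1]{All2}. Direct integration gives
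\begin{equation}\label{ad}
\|a/d^2\|_{L^m(\Omega)}\le Ca^{-1}\delta^{3/m}\qquad\text{for }m>\tfrac32 .
\end{equation}
By a \emph{weight} we mean a function $G$ which is constant on each cell and satisfies $1\le G\le2/\sigma$.

\begin{proposition}\label{prop:corr}
Let $G$ be a weight and $0\le\theta\le\frac1{16}$, and put $R=(8\max\{\delta,\theta\})^{-1}$. Let $\phi\in\cV$ vanish on the cells with $k\notin K_\e$, and let $|\phi|\le C_0$ and $|\nabla\phi|+\e|\nabla^2\phi|\le C_0G$. There is $w=w[\phi]\in X_\e$, linear in $\phi$ and vanishing on each cell on which $\phi$ vanishes, such that for all $z\in X_\e$
\begin{gather}
|w|\le C,\qquad |\nabla w|\le C(G+a/d^2),\qquad \|w\|_\e\le C,\label{c1}\\
\|w-\phi\|\le C(\delta^3R)^{1/2}\le C\delta,\qquad \big\||z|\,|w-\phi|\big\|\le C(\delta^3R)^{1/2}\|z\|_\e,\label{c2}\\
\Big|\sigma^2\int_\Omega\nabla w:\nabla z-\int_\Omega M_0\phi\cdot z\Big|\le C\big(\sigma\|G\|+\delta+\theta^{1/2}\mathbf 1_{\theta>\delta}\big)\|z\|_\e .\label{c3}
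\end{gather}
Moreover, for $1\le K\le R$ and $W_k=W(\frac{\cdot-x_k}a)\phi(x_k)$,
\begin{equation}\label{c4}
|w-W_k|+a|\nabla(w-W_k)|\le CK\delta\qquad\text{in }B_{Ka}(x_k).
\end{equation}
The constants depend only on $C_0$, $\alpha$, $\cT$ and $\Omega$.
\end{proposition}
The proof is in Appendix~\ref{app:corr}. We call \emph{linear regimes} the following three situations. Each comes with a viscosity $\mu$ and a small number $\omega$.
\begin{itemize}
\item[(L0)] $\eta$ is constant and $1<\alpha<3$. Here $\mu=\eta_0/2$ and $\omega=0$.
\item[(L1)] $1<\alpha<\frac32$, and $|\eta(s)-\eta_0|\le Cs^b$ for $s\le1$, with some $b\ge1$. Here $\mu=\eta_0/2$ and $\omega=\e^{b(3-2\alpha)}$.
\item[(L2)] $\frac32<\alpha<3$, $r\le2$, and $|\eta(s)-\eta_*|\le Cs^{-b'}$ for $s\ge1$, with some $0<b'<\frac14$. Here $\mu=\eta_*/2$ and $\omega=\e^{b'(2\alpha-3)}$.
\end{itemize}
By \eqref{struct}, (L1) with $b=1$ is all of regime I. The law \eqref{CY} satisfies (L1) with its own exponent $b$, and for $r<2$ it satisfies (L2) if $b'\le2-r$. In the linear regimes, \eqref{Darcy} means that $u\in H$ and
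\begin{equation}\label{linDarcy}
\mu\int_\Omega M_0u\cdot v=\int_\Omega f\cdot v\qquad\text{for all }v\in H.
\end{equation}
We write $\cN(A)=S(A)-2\mu A$ for the non-Newtonian part of the stress.

\begin{lemma}\label{lem:N}
In a linear regime, let $G$ be a weight and $|\nabla w|\le C(G+a/d^2)$. Then
\begin{equation}\label{N1}
\|\cN(\sigma^2Dw)\|\le C\sigma(\omega+\sigma\|G\|).
\end{equation}
If $G=1$, then, uniformly in $v\in X_\e$,
\begin{equation}\label{N2}
\Big|\int_\Omega\cN(\sigma^2Dv):Dw\Big|\le o(1)\,(1+E_\e(v)).
\end{equation}
\end{lemma}
\begin{proof}
In (L0), $\cN=0$. In (L1) we have $\sigma\le\beta\to0$, hence $\sigma^2|Dw|\le C\beta$ and $|\cN(\sigma^2Dw)|\le C\omega\sigma^2|Dw|$. Since $\sigma\|\nabla w\|\le C$ by \eqref{ad}, this gives \eqref{N1}. Moreover, $|\cN(A)|\le C\Phi(|A|)$ and $|\nabla w|\le C/a$. So the left side of \eqref{N2} is at most $C\beta E_\e(v)$.

In (L2) we have $|\cN(A)|\le C\min\{|A|,|A|^{1-b'}\}$. Thus $|\cN(\sigma^2Dw)|\le C\sigma^2G+C(\sigma^2a/d^2)^{1-b'}$. By \eqref{ad} with $m=2(1-b')$, the last term has norm at most $C\beta^{1-b'}\delta^{3/2}=C\sigma\omega$. By H\"older's inequality and \eqref{ad} with $m=2/(1+b')$, the left side of \eqref{N2} is at most
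\[
C\sigma\|v\|_\e+C(\sigma\|v\|_\e)^{1-b'}a^{-1}\delta^{3(1+b')/2}=C\sigma\|v\|_\e+C\omega\|v\|_\e^{1-b'}.\qedhere
\]
\end{proof}

\section{Stationary NSE}\label{sec:stat}

\subsection{Qualitative homogenization}

\begin{theorem}\label{thm:qual}
Assume \eqref{struct}, $f\in L^2(\Omega;\R^3)$, and
\[
r>1,\qquad 1<\alpha<\alpha_*,\qquad \lambda>\max\{0,3-2\alpha\}.
\]
In regimes III--V, assume that the limit \eqref{etastar} exists. Let $u_\e$ be weak solutions of \eqref{NS}. Then $u_\e\to u$ strongly in $L^2(\Omega)$, where $u$ is the unique minimizer in $H$ of
\[
I(v)=\int_\Omega\cJ(v)-f\cdot v,
\]
and $\cJ$ is given by Table~\ref{tab}. The field $u$ solves the Darcy law \eqref{Darcy}.

If the limit \eqref{etastar} does not exist, every sequence $\e\to0$ has a subsequence along which $\cJ_\e$ converges locally uniformly to some $\cJ$, and $u_\e$ converges strongly to the unique minimizer of the corresponding functional $I$.
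\end{theorem}

\begin{remark}
For \eqref{CY} with $r\ne2$, the potential $J_1$ of regime II is not quadratic, by \eqref{A1}--\eqref{A4} below. So the bound $\alpha<\frac32$ in \cite{HLO} is sharp for the linear law found there. In regimes V and VI the drag is a multiple of $|u|u$, and the multiple does not depend on $\cT$. In regime VI the size of the holes plays no role either.
\end{remark}

\subsubsection{Uniform bounds}

By convexity, $\Psi(A)\le S(A):A$. So \eqref{energy} and \eqref{Poinc} give $E_\e(u_\e)\le C(1+E_\e(u_\e))^{1/2}$. Therefore, for every $\lambda\in\R$,
\begin{equation}\label{bounds}
E_\e(u_\e)+V\|\nabla u_\e\|^2+\|u_\e\|^2\le C .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:qual}}

The convex functions $\cJ_\e$ are locally bounded, hence precompact for locally uniform convergence. By Proposition~\ref{prop:J}, it suffices to consider a sequence along which $\cJ_\e\to\cJ$ and $u_\e\weak u^*\in H$. The limit $\cJ$ satisfies \eqref{Jprop}. Thus $I$ is coercive and strictly convex, and it has a unique minimizer $u$. By Lemma~\ref{lem:approx}, there are $\phi_n\in\cV$ with $\phi_n\to u$ in $L^2$ and $I(\phi_n)\to I(u)$.

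Let $w_\e$ be given by Lemma~\ref{lem:upper} for $\phi_n$ and $\tau$. By convexity, \eqref{weak} and \eqref{energy},
\[
E_\e(u_\e)-E_\e(w_\e)\le\int_\Omega S(VDu_\e):D(u_\e-w_\e)=\int_\Omega f\cdot(u_\e-w_\e)-\e^\lambda\int_\Omega u_\e\otimes u_\e:\nabla w_\e .
\]
By \eqref{inert} and \eqref{bounds}, the last term is $O(\e^\lambda\max\{1,\e^{2\alpha-3}\})$, which tends to zero. Letting $\e\to0$, then $\tau\to0$ and $n\to\infty$, we find
\begin{equation}\label{almostmin}
\limsup_{\e\to0}\Big(E_\e(u_\e)-\int_\Omega f\cdot u_\e\Big)\le I(u).
\end{equation}

Let $I_\e$ be defined like $I$, with $\cJ_\e$ in place of $\cJ$. We apply Lemma~\ref{lem:lower} to $u_\e$, with $N=N_\e\to\infty$ slowly. This yields $\zeta_\e$ with $\|u_\e-\zeta_\e\|\to0$ and $\limsup I_\e(\zeta_\e)\le I(u)$. By \eqref{Jprop},
\[
c\int_\Omega\cJ_\e(\zeta_\e-\phi_n)\le I_\e(\zeta_\e)+I_\e(\phi_n)-2I_\e\Big(\frac{\zeta_\e+\phi_n}2\Big).
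\]
Lemma~\ref{lem:lsc} gives $\liminf I_\e(\frac{\zeta_\e+\phi_n}2)\ge I(\frac{u^*+\phi_n}2)\ge I(u)$. For each $\tau>0$ we also have $|\xi|^2\le\tau+C_\tau\cJ_\e(\xi)$. Hence
\[
\limsup_{\e\to0}\|u_\e-\phi_n\|^2\le\tau|\Omega|+C_\tau\big(I(\phi_n)-I(u)\big).
\]
Letting $n\to\infty$ and then $\tau\to0$, we conclude that $u_\e\to u$ in $L^2(\Omega)$.

Finally, let $\cJ\in C^1$. Convexity and \eqref{Jprop} give $|\nabla\cJ(\xi)|\le C(1+\cJ(\xi))$. We may thus differentiate $I$ at $u$ in each direction $\phi\in\cV$, and obtain $\int_\Omega(\nabla\cJ(u)-f)\cdot\phi=0$. De Rham's theorem provides the pressure in \eqref{Darcy}.\qed

\subsection{Quantitative homogenization}

Let $\gamma=1$ for the torus and $\gamma=\frac12$ for a bounded domain. We introduce the Reynolds number at the holes and the associated error,
\[
\Rey=\e^{\lambda+2\alpha-3}=\frac{\e^\lambda}\beta,\qquad \iota=\frac{\Rey}{(\delta+\Rey)^{1/2}}\le\Rey^{1/2}.
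\]

\begin{theorem}\label{thm:rate}
Assume \eqref{struct}, one of (L0)--(L2), and $\lambda>\max\{0,3-2\alpha\}$. Let $u_\e$ be weak solutions of \eqref{NS}, and let the solution $u$ of \eqref{linDarcy} belong to $W^{1,\infty}(\Omega)$. Then, for small $\e$,
\begin{equation}\label{rate}
\|u_\e-u\|\le C\cE,\qquad \cE=\e^{\alpha-1}+\omega+\iota+\big(\e^{\frac{3-\alpha}2}+\e^\lambda\big)^\gamma .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $\eta$ be given by \eqref{CY}, $1<\alpha<\frac32$ and $\lambda\ge\frac{3-\alpha}2$. Assume $u\in W^{1,\infty}(\Omega)$ and $u\not\equiv0$. If $\Omega$ is bounded, assume also $u\not\equiv0$ on $\partial\Omega$. Then, for small $\e$, the error $\|u_\e-u\|$ is bounded from above and below by positive multiples of
\[
\e^{\alpha-1}+\mathbf 1_{r\ne2}\,\e^{b(3-2\alpha)}+\e^{\gamma\frac{3-\alpha}2}.
\]
\end{theorem}

Since $\frac{3-\alpha}2<1<\alpha$, Theorem~\ref{thm:opt} covers all $\lambda>\alpha$.

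\subsubsection{Proof of Theorem \ref{thm:rate}}

Let $\varpi=\sigma+L\e^\lambda$, with a large constant $L$ to be chosen, and let $\phi=\cS_\varpi u$. Let $G=1+\varpi^{-1}$ on the cells that meet the layer $\Omega^{C\varpi}$ of Lemma~\ref{lem:approx}, and $G=1$ elsewhere. Then $G$ is a weight, and Proposition~\ref{prop:corr} applies to $\phi$ with constants independent of $L$. Moreover,
\begin{equation}\label{G}
\|\phi-u\|+(\sigma+\e^\lambda)\|G\|\le C\varpi^\gamma,\qquad \e^\lambda G\le\e^\lambda+L^{-1}.
\end{equation}
We take $\theta=\Rey$, $w=w[\phi]$ and $z=u_\e-w$. With this choice,
\begin{equation}\label{iota}
\theta^{1/2}\mathbf 1_{\theta>\delta}\le C\iota,\qquad \e^\lambda\sigma^{-1}(\delta^3R)^{1/2}=\Rey\,R^{1/2}\le C\iota .
\end{equation}
Testing \eqref{weak} with $z$ gives the relative energy identity
\begin{equation}\label{REI}
\begin{aligned}
\int_\Omega\big(S(\sigma^2Du_\e)-S(\sigma^2Dw)\big):Dz&=\mu\int_\Omega\big(M_0u\cdot z-\sigma^2\nabla w:\nabla z\big)\\
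&\quad-\int_\Omega\cN(\sigma^2Dw):Dz-\e^\lambda\int_\Omega(u_\e\cdot\nabla)w\cdot z .
\end{aligned}
\end{equation}
Here we used \eqref{linDarcy} and $2\int Dw:Dz=\int\nabla w:\nabla z$. The left side is at least $cE_\e(z)\ge c\|z\|_\e^2$. By \eqref{c3}, \eqref{N1}, \eqref{G} and \eqref{iota}, the first two integrals on the right are at most $C(\delta+\omega+\iota+\varpi^\gamma)\|z\|_\e$.

In the last term we split $w=\phi+(w-\phi)$ and integrate by parts:
\[
\int_\Omega(u_\e\cdot\nabla)w\cdot z=\int_\Omega(u_\e\cdot\nabla)\phi\cdot z-\int_\Omega(u_\e\cdot\nabla)z\cdot(w-\phi).
\]
Since $|u_\e|\le C+|z|$, it follows from \eqref{c2}, \eqref{G} and \eqref{iota} that
\begin{equation}\label{conv}
\e^\lambda\Big|\int_\Omega(u_\e\cdot\nabla)w\cdot z\Big|\le C(\varpi^\gamma+\iota)\|z\|_\e+C(\e^\lambda+L^{-1}+\iota)\|z\|_\e^2 .
\end{equation}
For large $L$ and small $\e$, the last term is absorbed by the left side of \eqref{REI}. Hence
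\begin{equation}\label{zest}
\|z\|_\e^2+E_\e(z)\le C\cE^2 .
\end{equation}
As $\|u_\e-u\|\le C\|z\|_\e+\|w-\phi\|+\|\phi-u\|$, this proves \eqref{rate}.\qed

\subsubsection{Proof of Theorem \ref{thm:opt}}

We are in (L1) if $r\ne2$, and in (L0) if $r=2$. The condition on $\lambda$ means $\e^\lambda\le\sigma$. It implies $\Rey\le\delta^{3/2}$ and $\iota\le\delta$. So $\cE\le C(\delta+\omega+\sigma^\gamma)$, which is the upper bound. Each nonzero term here is a power of $\e$, and $\sigma\le\delta$. Therefore the lower bound follows from the three steps below. We keep the notation of the previous proof.

\emph{Step 1: $\|u_\e-u\|\ge c\delta$.} Since $\int f\cdot u>0$, there is $\phi_0\in\cV$ with $\int f\cdot\phi_0\ne0$. The field $\psi=\phi_0-\sum_k\cC^k_{\e/8}\phi_0$ lies in $X_\e$ and satisfies $|\nabla^j\psi|\le C\e^{-j}$. It converges weakly to $\phi_0$, because $\psi-\phi_0$ has mean zero on each cell. We test \eqref{weak} with $\psi$. The three resulting terms satisfy
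\begin{align*}
\sigma^2\Big|\int\nabla u_\e:\nabla\psi\Big|&=\sigma^2\Big|\int\nabla u:\nabla\psi-(u_\e-u)\cdot\Delta\psi\Big|\le C\frac{\sigma^2}\e+\frac C\delta\|u_\e-u\|,\\
\Big|\int\cN(\sigma^2Du_\e):D\psi\Big|&\le\frac C\e\int\Phi(\sigma^2|Du_\e|)\le C\frac{\sigma^2}\e,\\
\e^\lambda\Big|\int u_\e\otimes u_\e:\nabla\psi\Big|&\le C\e^{\lambda-1}\|u_\e-u\|+\e^\lambda\Big|\int(u\cdot\nabla)u\cdot\psi\Big|\le\frac C\delta\|u_\e-u\|+C\e^\lambda .
\end{align*}
As $\sigma^2/\e\to0$, we get $|\int f\cdot\phi_0|\le C\delta^{-1}\|u_\e-u\|+o(1)$.

\emph{Step 2: if $\delta+\sigma^\gamma=o(\omega)$, then $\|u_\e-u\|\ge c\omega$.} We test \eqref{weak} with $w$. The convective term is $O(\omega^2)$ by \eqref{conv} and \eqref{zest}. By \eqref{c3} and \eqref{linDarcy}, $\mu\sigma^2\int\nabla u_\e:\nabla w=\int f\cdot u_\e+o(\omega)$. Hence
\begin{equation}\label{low}
\int_\Omega f\cdot(u-u_\e)=\int_\Omega\cN(\sigma^2Du_\e):Dw+o(\omega).
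\end{equation}
For the law \eqref{CY} and $|A|\le1$ we have $|\cN(A+B)-\cN(A)|\le C|A|^b|B|+C\Phi(|B|)$. Indeed, if $|B|\le|A|$ this follows from the mean value theorem, and otherwise from $|\cN|\le C\Phi(|\cdot|)$. Recall that $\sigma^2|Dw|\le C\beta$. Replacing $u_\e$ by $w$ on the right of \eqref{low} therefore costs at most
\[
C\omega\|z\|_\e\|w\|_\e+C\beta E_\e(z)=O(\omega^2).
\]
For small $s>0$, $\eta(s)-\eta_0$ has a fixed sign and modulus at least $cs^b$. Fix $K$ such that $\int_{B_K}|D(W\xi)|^2\ge c|\xi|^2$ for all $\xi$. By \eqref{c4},
\[
\Big|\int_\Omega\cN(\sigma^2Dw):Dw\Big|\ge c\sigma^{2+2b}\int_\Omega|Dw|^{2+b}\ge\beta^b\sum_{k\in K_\e}\e^3\big(c|\phi(x_k)|^{2+b}-C\delta^{2+b}\big)\ge c\omega .
\]
The last inequality holds because $\phi\to u\not\equiv0$ locally uniformly. Now \eqref{low} gives the claim.

\emph{Step 3: if $\Omega$ is bounded and $\delta+\omega\le C\sigma^{1/2}$, then $\|u_\e-u\|\ge c\sigma^{1/2}$.} For a small fixed $\tau>0$ we have $w=0$, and so $u_\e=z$, in $\Omega^{\tau\sigma}$. Poincar\'e's inequality in this layer and \eqref{zest} give $\|u_\e\|_{L^2(\Omega^{\tau\sigma})}\le C\tau\|z\|_\e\le C\tau\sigma^{1/2}$. Since $u$ is continuous and does not vanish on all of $\partial\Omega$, we have $\|u\|_{L^2(\Omega^{\tau\sigma})}\ge c(\tau\sigma)^{1/2}$. For small $\tau$ the second quantity dominates.\qed

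\subsection{Necessity of the condition on inertia}

\begin{theorem}\label{thm:nec}
Assume \eqref{struct} and one of (L0)--(L2). Let $f\in L^2(\Omega;\R^3)$, and let the solution $u$ of \eqref{linDarcy} be nonzero. Suppose that
\begin{itemize}
\item[(a)] $\lambda\le3-2\alpha$, or
\item[(b)] $\alpha>\frac32$, $\lambda\le0$, and $\dive(u\otimes u)$ is not a gradient.
\end{itemize}
Let $u_\e$ be weak solutions of \eqref{NS}. Then every weak limit point $u^*$ of $(u_\e)$ in $L^2(\Omega)$ satisfies $\int_\Omega f\cdot u^*<\int_\Omega f\cdot u$. In particular, no subsequence converges weakly to $u$.
\end{theorem}

\begin{proof}
Suppose that $u_\e\weak u^*$ along a sequence and that $\int f\cdot u^*\ge\int f\cdot u$.

\emph{Step 1: convergence in energy.} For $\phi\in\cV$ let $w=w[\phi]$, with $G=1$ and $\theta=0$. By monotonicity and \eqref{energy},
\[
c\|u_\e-w\|_\e^2\le\int_\Omega f\cdot u_\e-\int_\Omega S(\sigma^2Du_\e):Dw-\int_\Omega S(\sigma^2Dw):D(u_\e-w).
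\]
By \eqref{bounds}, \eqref{c3} and Lemma~\ref{lem:N}, the right side tends to $\int f\cdot u^*-2\mu\int M_0\phi\cdot u^*+\mu\int M_0\phi\cdot\phi$. As $\phi\to u$ in $L^2$, this tends to $\int f\cdot(u-u^*)\le0$ by \eqref{linDarcy}. Thus
\begin{equation}\label{enconv}
\lim_{\phi\to u}\ \limsup_{\e\to0}\|u_\e-w[\phi]\|_\e=0 .
\end{equation}
In particular, $u_\e\to u$ strongly in $L^2(\Omega)$.

\emph{Step 2: case (a).} Let $\psi\in C_c^\infty(B_K\setminus\overline\cT;\R^3)$ be solenoidal, and consider the quadratic form $\mathcal Q(\xi)=\int W\xi\otimes W\xi:\nabla\psi$. With $\phi$ and $w$ as in Step 1, put
\[
\psi_\e=\sum_{k\in K_\e}\operatorname{sign}\mathcal Q(\phi(x_k))\,\psi\Big(\frac{\cdot-x_k}a\Big)\in X_\e .
\]
Then $\|\psi_\e\|_\e\le C$, $|\nabla\psi_\e|\le Ca/d^2$ and $\|\psi_\e\|\to0$. By \eqref{c3}, $\sigma^2\int\nabla w:\nabla\psi_\e\to0$. We test \eqref{weak} with $\psi_\e$ and use \eqref{N2} and $\beta\le\e^\lambda$. This gives
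\[
\beta\Big|\int_\Omega u_\e\otimes u_\e:\nabla\psi_\e\Big|\le C\|u_\e-w\|_\e+o(1).
\]
Both $u_\e$ and $w$ vanish on the holes. Poincar\'e's inequality in the balls $B_{Ka}(x_k)$ and $\beta a=\sigma^2$ therefore yield
\[
\beta\Big|\int_\Omega(u_\e\otimes u_\e-w\otimes w):\nabla\psi_\e\Big|\le C\|u_\e-w\|_\e\big(2\|u_\e\|_\e+\|u_\e-w\|_\e\big).
\]
In these two estimates $C$ does not depend on $\phi$. By \eqref{c4} and $\beta a^2=\e^3$, we have $\beta\int w\otimes w:\nabla\psi_\e\to\int_\Omega|\mathcal Q(\phi)|$. Letting $\phi\to u$, we deduce from \eqref{enconv} that $\mathcal Q(u)=0$ almost everywhere.

We apply this to a countable family of fields $\psi$ which is dense in $C^1$. Since $u\not\equiv0$, we find $\xi\ne0$ such that $v=W\xi$ satisfies $\curl((v\cdot\nabla)v)=0$ outside $\overline\cT$. By the expansion \eqref{stokeslet}, with $h(y)=y\times M_0\xi/(4\pi|y|^3)$,
\[
\curl\big((v\cdot\nabla)v\big)=(v\cdot\nabla)\curl v-(\curl v\cdot\nabla)v=(\xi\cdot\nabla)h+O(|y|^{-4})\qquad\text{as }|y|\to\infty .
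\]
The field $(\xi\cdot\nabla)h$ is homogeneous of degree $-3$, so it must vanish identically. As $h$ decays at infinity, it follows that $h=0$. This contradicts $M_0\xi\ne0$.

\emph{Step 3: case (b).} Now $\beta\to\infty$. For $\phi\in\cV$ let $w=w[\phi]$, with $G=1$ and $\theta=1/\beta$, so that $R\le\beta$. By \eqref{weak}, \eqref{c3}, \eqref{N2} and \eqref{linDarcy},
\[
\e^\lambda\int_\Omega u_\e\otimes u_\e:\nabla w\to\mu\int_\Omega M_0\phi\cdot u-\int_\Omega f\cdot\phi=0 .
\]
Since $\e^\lambda\ge1$, the integral on the left tends to zero. Integration by parts and \eqref{c2} give
\[
\Big|\int_\Omega u_\e\otimes u_\e:\nabla(w-\phi)\Big|\le C\sigma^{-1}(\delta^3R)^{1/2}=CR^{1/2}/\beta\to0 .
\]
Hence $\int u\otimes u:\nabla\phi=0$ for all $\phi\in\cV$, which contradicts (b).
\end{proof}

\section{Evolutionary NSE}\label{sec:evol}

Let $T>0$ and $f\in L^2((0,T)\times\Omega;\R^3)$. We consider
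\begin{equation}\label{NSt}
\e^\lambda\big(\partial_tu_\e+\dive(u_\e\otimes u_\e)\big)-\dive S(VDu_\e)+\nabla p_\e=f\qquad\text{in }(0,T)\times\Omega_\e,
\end{equation}
with $\dive u_\e=0$, no-slip conditions, and a solenoidal initial datum $u_{\e0}\in L^2(\Omega_\e;\R^3)$.

\begin{defi}
A finite energy weak solution of \eqref{NSt} is a field $u_\e\in L^q(0,T;X_\e)\cap C_{\rm weak}([0,T];L^2(\Omega_\e))$ such that, for all $w\in W^{1,\infty}(0,T;X_\e)$ and almost all $t$,
\begin{gather}
\begin{aligned}
&\e^\lambda\int_\Omega\big(u_\e(t)\cdot w(t)-u_{\e0}\cdot w(0)\big)+\int_0^t\!\!\int_\Omega S(VDu_\e):Dw\\
&\qquad=\int_0^t\!\!\int_\Omega f\cdot w+\e^\lambda\big(u_\e\cdot\partial_tw+u_\e\otimes u_\e:\nabla w\big),
\end{aligned}\label{weakt}\\
\frac{\e^\lambda}2\|u_\e(t)\|^2+\int_0^t\!\!\int_\Omega S(VDu_\e):Du_\e\le\frac{\e^\lambda}2\|u_{\e0}\|^2+\int_0^t\!\!\int_\Omega f\cdot u_\e .\label{energyt}
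\end{gather}
\end{defi}
By density, this is the notion used in \cite{HLO}. For existence see \cite{DRW10}.

\begin{theorem}\label{thm:evol}
Let $\eta$, $r$, $\alpha$ and $\lambda$ be as in the first part of Theorem~\ref{thm:qual}. Let $u_\e$ be finite energy weak solutions of \eqref{NSt} with $\e^{\lambda/2}\|u_{\e0}\|\le C$. Let $u(t)$ be the solution of \eqref{Darcy} with force $f(t)$.
\begin{itemize}
\item[(i)] If $\e^{\lambda/2}\|u_{\e0}\|\to0$, then $u_\e\to u$ strongly in $L^2((0,T)\times\Omega)$.
\item[(ii)] In the linear regimes, $u_\e\weak u$ in $L^2((0,T)\times\Omega)$ without this extra condition.
\item[(iii)] In the linear regimes, if $u\in W^{1,\infty}(0,T;W^{1,\infty}(\Omega))$, then, with $\cE$ as in \eqref{rate},
\[
\|u_\e-u\|_{L^2((0,T)\times\Omega)}\le C\big(\cE+\e^{\lambda/2}\|u_{\e0}-u(0)\|\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{energyt} and \eqref{Poinc}, the bounds \eqref{bounds} hold after integration over $(0,T)$.

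\emph{Proof of (i).} The field $u$ is the minimizer in $L^2(0,T;H)$ of $\mathcal I(v)=\int_0^T\!\int_\Omega\cJ(v)-f\cdot v$. Averaging over short time intervals does not increase $\int_0^T\!\int_\Omega\cJ$, by Jensen's inequality. Together with Lemma~\ref{lem:approx}, this shows that $u$ is approximated in $L^2$ and in the value of $\mathcal I$ by finite sums $\phi=\sum_j\mathbf 1_{\Delta_j}(t)\phi_j(x)$, with disjoint intervals $\Delta_j$ and $\phi_j\in\cV$.

Let $w_{\e,j}$ be given by Lemma~\ref{lem:upper} for $\phi_j$ and $\tau$. Take $\vartheta_j\in C_c^\infty(\Delta_j;[0,1])$ and put $w_\e=\sum_j\vartheta_jw_{\e,j}$. Then $\int_0^TE_\e(w_\e)\le\sum_j|\Delta_j|E_\e(w_{\e,j})$. We subtract \eqref{weakt} from \eqref{energyt}, let $t\to T$, and use convexity:
\[
\int_0^T\big(E_\e(u_\e)-E_\e(w_\e)\big)\le\frac{\e^\lambda}2\|u_{\e0}\|^2+\int_0^T\!\!\int_\Omega f\cdot(u_\e-w_\e)-\e^\lambda\big(u_\e\cdot\partial_tw_\e+u_\e\otimes u_\e:\nabla w_\e\big).
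\]
The terms with the factor $\e^\lambda$ tend to zero, by the assumption on $u_{\e0}$, by $\lambda>0$ and by \eqref{inert}. Letting $\vartheta_j\to\mathbf 1_{\Delta_j}$, $\tau\to0$ and $\phi\to u$, we obtain
\[
\limsup_{\e\to0}\int_0^T\Big(E_\e(u_\e)-\int_\Omega f\cdot u_\e\Big)\le\mathcal I(u).
\]
Now apply Lemma~\ref{lem:lower} at almost every time. The resulting $\zeta_\e$ is measurable, since Lemma~\ref{lem:trunc} selects the first admissible annulus. The argument after \eqref{almostmin}, with $(0,T)\times\Omega$ in place of $\Omega$, gives $u_\e\to u$.

\emph{Proof of (ii).} Use $\vartheta(t)w[\phi]$ in \eqref{weakt}, where $\vartheta\in C_c^\infty(0,T)$, $\phi\in\cV$, $G=1$ and $\theta=\Rey$. The term with the time derivative is $O(\e^\lambda)$. The convective term is $O(\e^\lambda+\iota)$, by \eqref{c2}, \eqref{iota} and an integration by parts. By \eqref{c3} and \eqref{N2}, every weak limit point $u^*\in L^2(0,T;H)$ satisfies $\int_0^T\vartheta\int_\Omega(\mu M_0u^*-f)\cdot\phi=0$. Hence $u^*=u$.

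\emph{Proof of (iii).} Let $w(t)=w[\cS_\varpi u(t)]$ be as in the proof of Theorem~\ref{thm:rate}, and let $z=u_\e-w$. The construction is linear in $u$, so $w\in W^{1,\infty}(0,T;X_\e)$ and $|\partial_tw|\le C$. From \eqref{weakt} and \eqref{energyt} we get the relative energy inequality
\[
\frac{\e^\lambda}2\|z(t)\|^2+c\int_0^t\|z\|_\e^2\le\frac{\e^\lambda}2\|u_{\e0}-w(0)\|^2+\int_0^t\Big(\mathcal F-\e^\lambda\int_\Omega\partial_tw\cdot z\Big),
\]
where $\mathcal F$ is the right side of \eqref{REI}. We estimate $\mathcal F$ as before. The new term is at most $C\e^\lambda\|z\|_\e\le C\cE\|z\|_\e$, and $\|w(t)-u(t)\|\le C\cE$ for all $t$. Absorbing and letting $t\to T$ proves the claim.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:J}}\label{app:J}

We write $J=J_1$ and note that
\begin{equation}\label{Jscale}
\cJ_\e(\xi)=\frac{a^2}{\e^3t}\,J(t\xi),\qquad t=\frac Va .
\end{equation}

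\emph{Step 1: general properties.} Linear combinations of admissible fields are admissible. So \eqref{Psi} implies that $J$ is convex, that it satisfies the last inequality in \eqref{Jprop}, and that for $s>0$
\begin{equation}\label{hom}
c\min\{s^2,s^q\}J(\xi)\le J(s\xi)\le C\max\{s^2,s^q\}J(\xi).
\end{equation}
The function $J$ increases with the hole, and $\cT$ lies between two balls centered at $0$. The functions belonging to these balls are radial, and they are comparable by scaling and \eqref{hom}. Hence $J(\xi')\le CJ(\xi)$ for $|\xi'|\le2|\xi|$. By \eqref{Jscale}, all these inequalities pass to $\cJ_\e$ with the same constants.

To see that $J\in C^1$, let $v_h=h-\cC_1h\in\cA_1(h)$ for $h\in\R^3$. Its gradient is $O(|h|)$ and is supported in $B_2$. For $v\in\cA_1(\xi)$ with bounded energy,
\[
\int\Psi(Dv+Dv_h)+\Psi(Dv-Dv_h)-2\Psi(Dv)=o(|h|)
\]
uniformly in $v$. Indeed, $S$ is uniformly continuous on bounded sets, and the set $\{|Dv|>M\}$ contributes at most $C|h|/M$ for $M\ge1$. Thus $J(\xi+h)+J(\xi-h)-2J(\xi)=o(|h|)$. A convex function with this property at every point is $C^1$. The same argument applies to $\Capa_m$.

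In Steps 2--4 we prove the following limits, assuming \eqref{etastar} in \eqref{A2} and \eqref{A3}:
\begin{align}
t^{-2}J(t\xi)&\to\tfrac{\eta_0}4M_0\xi\cdot\xi&&(t\to0),\label{A1}\\
t^{-q}J(t\xi)&\to\tfrac{\eta_*}q\Capa_q(\xi)&&(t\to\infty,\ q<3),\label{A2}\\
t^{-3}(\log t)^2J(t\xi)&\to\tfrac{\eta_*}3\kappa|\xi|^3&&(t\to\infty,\ q=3),\label{A3}\\
t^{-3}J(t\xi)&\to\tfrac13\kappa_\eta|\xi|^3&&(t\to\infty,\ q>3).\label{A4}
\end{align}
We also show that the limits are positive for $\xi\ne0$.

\emph{Step 2: \eqref{A1} and \eqref{A2}.} Let $(m,\bar\eta)$ be $(2,\eta_0)$ or $(q,\eta_*)$, respectively. The convex functions $\Psi_t(A)=t^{-m}\Psi(tA)$ converge locally uniformly to $\frac{\bar\eta}m|A|^m$, and $\Psi_t(A)\ge c|A|^m$. Testing with a fixed smooth $v\in\cA_1(\xi)$ gives the upper bound.

For the lower bound, let $v_t\in\cA_1(\xi)$ be almost minimizers of $\int\Psi_t(Dv)$. By the inequalities of Korn and Sobolev, $\nabla v_t$ is bounded in $L^m(\R^3)$ and $v_t-\xi$ in $L^{3m/(3-m)}(\R^3)$. A weak limit $v$ is solenoidal and vanishes on $\cT$. Lemma~\ref{lem:lsc} on large balls gives $\frac{\bar\eta}m\int|Dv|^m\le\liminf\int\Psi_t(Dv_t)$. Finally, $\nabla v$ is the $L^m$ limit of gradients of smooth fields in $\cA_1(\xi)$. This follows from the density of compactly supported smooth solenoidal fields in the homogeneous solenoidal space of an exterior domain \cite[Section III.5]{Gal11}, applied to $v-(\xi-\cC_1\xi)$. So $\int|Dv|^m\ge\Capa_m(\xi)$. The inequalities of Korn and Sobolev also give $\Capa_m(\xi)\ge c|\xi|^m$, because $v-\xi=-\xi$ on $\cT$.

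\emph{Step 3: \eqref{A4}.} We have $t^{-3}J(t\xi)=J_{1/t}(\xi)\ge J_0(\xi)$. Conversely, let $v$ be admissible for $J_0(\xi)$. Morrey's inequality gives $|\langle v\rangle_{\cR_s}|\le Cs^{1-3/q}\|\nabla v\|_{L^q(B_{2s})}$. By Lemma~\ref{lem:glue} we can therefore replace $v$ by $0$ in $B_s$, at a cost which tends to zero with $s$. Hence $J_s(\xi)\to J_0(\xi)$ as $s\to0$. The function $J_0$ is invariant under rotations, and it is homogeneous of degree $3$ by the scaling $v\mapsto sv(\cdot/s)$. It is positive, since $|\xi|=|v(0)-\xi|\le C(\|\nabla v\|_{L^q}+\|\nabla v\|_{L^2})$.

\emph{Step 4: \eqref{A3}.} We may take $\xi=e$, a unit vector. Put $L=t/\log t$ and $\Lambda=\log L$, so that $\Lambda/\log t\to1$. Let $h$ be admissible for $\kappa$. Then $\nabla h$ is homogeneous of degree $-1$, and $\int_{\cR_s}|Dh|^3=\log2\int_{\partial B_1}|Dh|^3$. The flux of $h$ through $\partial B_s$ is both constant and proportional to $s^2$, so it is zero. For every constant matrix $B$ we have $\int_{\cR_1}(\nabla h-B)y\,dy=|\cR_1|e$. Korn's inequality on $\cR_1$ thus shows that $\kappa>0$.

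For the upper bound, let $\hat h=h$ in $B_L\setminus B_2$. By Lemma~\ref{lem:glue}, join it to $0$ across $\cR_1$ and to $\Lambda e$ across $\cR_L$. As $h(y)=\Lambda e+h(y/L)$, the second junction can be taken as a dilate of a fixed field, plus $\Lambda e$. Then $\frac t\Lambda\hat h\in\cA_1(te)$, and
\[
\int|D\hat h|^3\le\Lambda\int_{\partial B_1}|Dh|^3+C,\qquad \int|D\hat h|^2\le CL .
\]
Since $\Psi(A)\le(\frac{\eta_*}3+\tau)|A|^3+C_\tau|A|^2$ for each $\tau>0$, and $L=o(t)$, the upper bound follows.

For the lower bound, let $v=v_t\in\cA_1(te)$ be almost minimizers. Then $\int\Phi(|\nabla v|)\le Ct^3/\Lambda^2$. We average over dilations and define the solenoidal field
\[
h_t(y)=\frac1t\int_1^Lv(sy)\,\frac{ds}s,\qquad y\in\cR_1 .
\]
By H\"older's inequality and Fubini's theorem,
\begin{equation}\label{avg}
\int_{\cR_1}|Dh_t|^3\le\frac{\Lambda^2}{t^3}\int_1^L\int_{\cR_s}|Dv|^3\,\frac{ds}s\le\log2\,\frac{\Lambda^2}{t^3}\int_{B_{2L}}|Dv|^3 .
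\end{equation}
The same estimate holds for the full gradients. So, up to constants and along a subsequence, $h_t\weak h$ in $W^{1,3}(\cR_1)$. Moreover, $(y\cdot\nabla)h_t=(v(Ly)-v(y))/t$. The inequalities of Sobolev and Poincar\'e give
\[
\|v(L\cdot)-te\|_{L^6(\cR_1)}\le CL^{-1/2}\|\nabla v\|_{L^2}=o(t),\qquad \|v\|_{L^3(B_2)}\le C\|\nabla v\|_{L^3}=o(t).
\]
Therefore $(y\cdot\nabla)h=e$, so $h$ is the restriction of a field admissible for $\kappa$. Now \eqref{avg} yields $\liminf\Lambda^2t^{-3}\int_{B_{2L}}|Dv|^3\ge\kappa$. Since $\Psi(A)\ge(\frac{\eta_*}3-\tau)|A|^3-C_\tau$ and $L^3=o(t^3/\Lambda^2)$, the lower bound follows.

\emph{Step 5: conclusion.} Consider the factor $a^2/(\e^3t)$ in \eqref{Jscale}. In regime I it equals $t^{-2}$, and $t\to0$. In regime II it equals $1$, and $t=1$. In the other regimes $t\to\infty$, and the factor equals $t^{-q}$ in III and IV, $(1+o(1))t^{-3}(\log t)^2$ in V, and $t^{-3}$ in VI. Thus $\cJ_\e\to\cJ$ pointwise, and locally uniformly by convexity.

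It remains to prove the first two bounds in \eqref{Jprop}, without assuming \eqref{etastar}. By \eqref{Psi}, $\cJ_\e$ is comparable to the function defined by the viscosity $(1+s^2)^{(q-2)/2}$, for which \eqref{etastar} exists. So $c\le\cJ_\e\le C$ on the unit sphere, and \eqref{hom} finishes the proof.\qed

\section{Proof of Proposition \ref{prop:corr}}\label{app:corr}

We use the classical properties of the exterior Stokes problem \cite{All1}, \cite[Chapter V]{Gal11}. The matrix $W$ is Lipschitz. For $|y|\ge1$ and $j\ge0$ we have $|\nabla^j\Pi|\le C_j|y|^{-2-j}$ and
\begin{equation}\label{stokeslet}
\big|\nabla^j(W-\Id+\Gamma M_0)\big|\le C_j|y|^{-2-j},\qquad \Gamma(y)=\frac1{8\pi}\Big(\frac{\Id}{|y|}+\frac{y\otimes y}{|y|^3}\Big).
\end{equation}
Also, $\int_{\partial B_s}(\partial_nW^i-\Pi^in)=M_0e_i$ for $s\ge1$. Operations on matrices are understood column by column.

\emph{Step 1: construction.} Let $\chi_R=\chi(\cdot/R)$, let $\mathcal B$ be the Bogovski\u\i\ operator of $\cR_R$, and put
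\[
W_R=\Id+\chi_R(W-\Id)-\mathcal B[\nabla\chi_R\cdot(W-\Id)].
\]
This field is solenoidal, equals $W$ in $B_R$, and equals $\Id$ outside $B_{2R}$. The operator $\mathcal B$ preserves compact supports and is bounded in all higher Sobolev norms. By scaling, $|\nabla^j(W_R-\Id)|\le C_jR^{-1-j}$ in $\cR_R$. So $F_R=-\Delta W_R+\nabla(\chi_R\Pi)$, computed outside $\overline\cT$, is supported in $\cR_R$ and satisfies $|\nabla^jF_R|\le C_jR^{-3-j}$. The divergence theorem gives $\int F_R=M_0$. Note that $2Ra\le\e/4$. We set
\[
w_1=\sum_k\Big(W_R\Big(\frac{\cdot-x_k}a\Big)-\Id\Big)\phi(x_k),\qquad F_\e=\delta^{-3}F_R\Big(\frac{\cdot-x_k}a\Big)\quad\text{in }Q_k .
\]
Then $\langle F_\e\rangle_{Q_k}=M_0$, and for $z\in X_\e$
\begin{equation}\label{w1}
\sigma^2\int_\Omega\nabla w_1:\nabla z=\sum_k\int_{Q_k}F_\e\phi(x_k)\cdot z .
\end{equation}

If $\theta>\delta$, we put $w_2=0$. If $\theta\le\delta$, then $R=1/(8\delta)$ and $F_\e=F(\cdot/\e)$, where $F$ is $\Z^3$-periodic and bounded in every $C^j$, uniformly in $\e$. In this case let $(Y,P)$ be the periodic solution with mean zero of
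\[
-\Delta Y+\nabla P=M_0-F,\qquad \dive Y=0\qquad\text{in }\mathbb T^3 .
\]
Write $Y=\curl\Xi$ with $\Xi=\curl(-\Delta)^{-1}Y$. These functions are also uniformly bounded in every $C^j$. We put $w_2=\e\delta\curl(\Xi(\cdot/\e)\phi)$. Since $\e G\le2$,
\begin{equation}\label{w2}
|w_2|\le C\delta,\qquad \nabla w_2=\frac\delta\e\sum_i\phi_i\,(\nabla Y^i)(\cdot/\e)+O(\delta G).
\end{equation}

In both cases we define
\[
w_3=\sum_k\cC^k_a\big(\phi-\phi(x_k)+w_2\big),\qquad w=\phi+w_1+w_2-w_3 .
\]
Then $w$ is solenoidal and linear in $\phi$. It vanishes on the holes and on each cell on which $\phi$ vanishes. So $w\in X_\e$. As $aG\le2\delta$, the estimate \eqref{cut} gives $|w_3|+a|\nabla w_3|\le C\delta$. The support of $w_3$ has measure at most $C\delta^3$, and therefore
\begin{equation}\label{w3}
\|w_3\|_\e\le C\sigma a^{-1}\delta^{5/2}=C\delta .
\end{equation}

\emph{Step 2: proof of \eqref{c1}, \eqref{c2} and \eqref{c4}.} The bounds above give \eqref{c4}, the pointwise estimates in \eqref{c1}, and
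\[
|w-\phi|\le C\,\frac ad\,\mathbf 1_{\{d\le8Ra\}}.
\]
The bound for $\|w\|_\e$ follows from \eqref{ad}. The square of the last right side has integral at most $Ca^3R$ over each cell, which gives the first estimate in \eqref{c2}. For the second we apply Hardy's inequality in $Q_k$ to $z-\langle z\rangle_{Q_k}$ and find
\[
\int_{Q_k}|z|^2|w-\phi|^2\le Ca^2\int_{Q_k}|\nabla z|^2+Ca^3R\,|\langle z\rangle_{Q_k}|^2 .
\]
The sum over $k$ is at most $C\delta^3\|z\|_\e^2+C\delta^3R\|z\|^2\le C\delta^3R\|z\|_\e^2$.

\emph{Step 3: proof of \eqref{c3}.} The contributions of $\phi$ and $w_3$ to $\sigma^2\int\nabla w:\nabla z$ are at most $C(\sigma\|G\|+\delta)\|z\|_\e$, by \eqref{w3}. We also have $|\phi-\phi(x_k)|\le C\e G$ in $Q_k$, and $\e\le\sigma$.

Let $\theta>\delta$. By Sobolev's inequality and $\|F_\e\|_{L^{6/5}(Q_k)}\le C\e^3(Ra)^{-1/2}$,
\[
\Big|\int_{Q_k}(F_\e-M_0)\phi(x_k)\cdot z\Big|=\Big|\int_{Q_k}F_\e\phi(x_k)\cdot(z-\langle z\rangle_{Q_k})\Big|\le C\e^3(Ra)^{-1/2}\|\nabla z\|_{L^2(Q_k)}.
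\]
The sum over $k$ is at most $CR^{-1/2}\|z\|_\e\le C\theta^{1/2}\|z\|_\e$. Together with \eqref{w1}, this proves \eqref{c3}.

Let $\theta\le\delta$. Then $F_\e$ is bounded, so the right side of \eqref{w1} equals $\int F_\e\phi\cdot z+O(\e\|G\|\|z\|)$. We use \eqref{w2}, $\sigma^2\delta=\e^2$ and $\dive z=0$, and then integrate by parts:
\begin{align*}
\sigma^2\int_\Omega\nabla w_2:\nabla z&=\e\sum_i\int_\Omega\phi_i\,(\nabla Y^i-P^i\Id)(\cdot/\e):\nabla z+O(\e\|G\|\|z\|_\e)\\
&=\int_\Omega(M_0-F_\e)\phi\cdot z+O(\e\|G\|\|z\|_\e).
\end{align*}
The terms with $F_\e$ cancel, and \eqref{c3} follows.\qed

\end{document}
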